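\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{fullpage}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newcommand{\A}{\mathbb{A}}

\begin{document}

\title{A Short Proof of the Descent Identities for Metaplectic Theta Functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Friedberg and Ginzburg used descent from theta functions on covers of $Sp_4$ and $SO_7$ to construct functions whose Whittaker coefficients satisfy the relations that Chinta--Friedberg--Hoffstein and Patterson conjectured for the sextic and quartic theta functions. We give one short proof of both of their theorems. At a complex place the theta representation lies in a degenerate principal series, and the resulting differential equation makes the relevant Fourier coefficient invariant under a one-dimensional torus. This replaces the study of Whittaker models and unipotent orbits. At a finite place, a reflection that inverts the torus determines the coefficients once they are known to be periodic. This replaces the use of theta functions on covers of $GL_2$ and $GL_3$.
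\end{abstract}
\maketitle

\section{Introduction}

Let $F$ be a number field containing the $m$-th roots of unity. The Eisenstein series on the $m$-fold cover of $GL_2$ over $F$ have a pole, and their residues are Kubota's theta functions. For $m=3$, Patterson \cite{Pa} showed that the Fourier coefficients of these functions are Gauss sums. For $m\ge4$, Hecke theory determines only some of the coefficients \cite{K-P}. About the others there are two conjectures, one due to Patterson for $m=4$ (see \cite{E-P}) and one due to Chinta, Friedberg and Hoffstein for $m=6$ \cite{C-F-H}. Bad primes aside, they predict that the sextic coefficient at $a^2$ (take $n=3$) and the square of the quartic coefficient at $a$ (take $n=4$) are given by
\begin{equation}\label{tau}
\tau(a)=\sum_{a=dd'b^n}G(d)\,G(d')\,\|b\|^{n/2-1}.
\end{equation}
Here $d$ and $d'$ are square-free, $G$ is a normalized Gauss sum of order $n$, and $\|b\|$ is the absolute norm. Br\"oker and Hoffstein \cite{B-H} survey both conjectures.

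Friedberg and Ginzburg \cite{F-G} constructed functions for which \eqref{tau} can be proved. They descend a theta function on the cubic cover of $Sp_4$ to the sextic cover of $SL_2$, and a theta function on the quartic cover of $SO_7$ to a cover of $SO_4$. Their main results, Theorems 1 and 2 in the arXiv numbering, amount to saying that the Whittaker coefficients of these descents are given by \eqref{tau} when $a$ is a product of primes close to $1$ at the bad places.

Their proof shows that three theta representations have no local Whittaker model, and determines the unipotent orbits attached to two of them. It then identifies constant terms with theta representations on covers of $GL_2$ and $GL_3$, separates off the archimedean places by a uniqueness theorem, and inserts the coefficients supplied by the theory of Kazhdan and Patterson. The method is extended to higher rank in \cite{F-G2}, and the vanishing statements now also follow from the computation of wave front sets by Karasiewicz, Okada and Wang \cite{K-O-W}. We know of no other proof of the identities.

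We give a proof that needs none of these steps and treats the two groups together. The Whittaker coefficient of either descent reduces to a Fourier coefficient $B$ of the theta function whose stabilizer is a split $O_2$. We use the two components of this group in turn.

The identity component is used at infinity. There the cover is trivial and the theta representation is a constituent of a degenerate principal series, so it satisfies a matrix differential equation of degree $n-1$. One entry of this equation says that $B$ is invariant under $SO_2(F_\infty)$. The only vanishing statement that we need follows from this in a few lines.

The other component is used at a finite place. There the quantity we want is a sum of two terms, each an eigenvector for the units of $SO_2$. A reflection fixes the sum and inverts the eigenvalues. When the exponent of the prime is odd and less than $n$, it must therefore interchange the two terms. Together with periodicity, this determines every term.

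The descent integrals, the root exchanges and the two-term formula are taken from \cite{F-G}, Sections 3, 4 and 6, and we prove what we use of them. The idea of controlling Fourier coefficients from one archimedean place goes back to Matumoto \cite{Ma} and Miller--Sahi \cite{M-S}, and Gao and Tsai \cite{G-T} discuss the size of theta representations at archimedean places. The differential equation is a minimal polynomial in the sense of Oda and Oshima \cite{O-O}, obtained by the tensor product argument of Kostant \cite{Ko}. Periodicity is due to Kazhdan and Patterson for $GL_r$, and we derive it from a computation of Casselman \cite{Ca}.

We do not revisit the square-integrability of the descents, a separate result of \cite{F-G} on which the two theorems do not depend. As in \cite{F-G}, the results concern the descents and do not prove the two conjectures.

\section{Notation and Preliminaries}

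\subsection{Groups and Covers}
Throughout, $H$ is $Sp_4$ or $SO_7$, and ``resp.''\ refers to these cases in this order. Put $n=3$, resp.\ $4$, so that $H$ has rank $n-1$, and put $n'=3$, resp.\ $8$. The field $F$ contains the $n'$-th roots of unity, so its infinite places are complex. Fix a nontrivial character $\psi$ of $F\backslash\A$.

We realize $H$ on its standard representation $V$, using the form $\left(\begin{smallmatrix}&J_2\\-J_2&\end{smallmatrix}\right)$, resp.\ $J_7$, where $J_k$ is the antidiagonal permutation matrix. Let $T$ be the diagonal torus and $U$ the group of upper unipotent matrices. Let $N_1\subset U$ be the unipotent radical of the stabilizer of the first coordinate line. We write $x_{ij}(y)$ for the root element of $H$ with $(i,j)$ entry $y$, and $x_{ij}$ for its root subgroup. The element of $T$ with leading entries $a_1,\dots,a_{n-1}$ is $t(a_1,\dots,a_{n-1})$. We abbreviate
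\begin{align*}
t(a)&=t(a,1),& t'(a)&=t(1,a),& s(a)&=t(a,a^{-1})&&\text{in }Sp_4,\\
t(a)&=t(a,1,1),& t'(a)&=t(1,a,1),& s(a)&=t(a,a^{-1},a)&&\text{in }SO_7.
\end{align*}

As in \cite{F-G}, the cover $\widetilde H$ is the restriction of the $n'$-fold cover of $SL(V)$ in \cite{K-P}. (For $SO_7$ it is customarily called four-fold.) All functions on it are genuine, and $g\theta$ denotes the right translate of $\theta$ by $g$. Unipotent subgroups lift canonically. The groups $H(F)$, $H(F_\infty)$, and $K_\nu=H(O_\nu)$ for $\nu\nmid n$ inherit lifts from $SL(V)$, compatible with the unipotent ones. For $g\in H(F)$ let $\underline g=g\,g_\infty^{-1}$ be its finite part. The map $g\mapsto\underline g$ is a homomorphism, and on $T(F)$ it is the section used in \cite{F-G}.

Let $(\ ,\ )_k$ be the local Hilbert symbol of order $k$. Put $\langle a,b\rangle=(a,b)_{n'}^{-2}$, which is $(a,b)_3$, resp.\ $(a,b)_4^3$. If $x$ and $y$ lie over $t(a_1,\dots,a_{n-1})$ and $t(b_1,\dots,b_{n-1})$, then
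\begin{equation}\label{comm}
xyx^{-1}y^{-1}=\prod_i\langle a_i,b_i\rangle .
\end{equation}
Put $w(a)=x_{23}(a)x_{32}(-a^{-1})x_{23}(a)$ and $h(a)=w(a)w(-1)$. Then $h(a)$ lies over $t(a)s(a)^{-1}$, and the Steinberg relations give
\begin{equation}\label{stein}
h(a)h(b)=(b,a)_n\,h(ab),\qquad x_{23}(a)=x_{32}(a^{-1})\,h(a)\,w(1)\,x_{32}(a^{-1}).
\end{equation}

\subsection{Primes and Gauss Sums}
Let $S$ be a finite set of finite places containing those that divide $2n$ and those where $\psi$ is ramified. Let $\mathfrak f$ be a power of the product of the primes in $S$, so high that every element $\equiv1\pmod{\mathfrak f}$ is an $n'$-th power at each place of $S$. To say that $\mathfrak f$ is \emph{large} means that this power is high enough. For each prime ideal having a generator $p\equiv1\pmod{\mathfrak f}$, fix one such generator, and let $R$ be the monoid they generate. These are the primes close to $1$ of \cite{F-G}.

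Let $p\in R$ be a prime, $\nu$ its place, and $q=\|p\|$. Put
$$\Big(\frac cp\Big)_k=(c,p)_{k,\nu},\qquad
G(p)=q^{-1/2}\sum_{\epsilon\in(O_\nu/p)^\times}\langle\epsilon,p\rangle_\nu\,\psi_\nu(\epsilon/p).$$
The residue symbol, extended multiplicatively, is symmetric on coprime elements of $R$ by Hilbert reciprocity. Extend $G$ to square-free elements by
\begin{equation}\label{twist}
G(cd)=\Big(\frac cd\Big)_n^2\,G(c)\,G(d).
\end{equation}
Thus $G(d)$ is $G^{(3)}_1(1,d)$, resp.\ $G^{(4)}_3(1,d)$, in the notation of \cite{F-G}. From now on $\tau$ is the function \eqref{tau}, with all variables in $R$.

Reciprocity has two more consequences. First, the product formula for the Weil factor $\gamma$ \cite{W} gives $\gamma(\underline a)=1$ for $a\in R$, since $\gamma$ is trivial at complex places. For $a=p$ all factors away from $\nu$ are $1$, so the normalized quadratic Gauss sum at $p$ is $1$. Hence, giving $O_\nu$ volume one,
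\begin{equation}\label{quad}
\int_{O_\nu}\psi_\nu(\epsilon p^{-k}u^2)\,du=q^{-k/2}(\epsilon,p)_2^k\qquad(\epsilon\in O_\nu^\times,\ k\ge0).
\end{equation}

Second, the symbols $(\pm p^k,\pm p^l)_{n'}$ are trivial at every place. So in each local cover of $SL(V)$ the Steinberg elements $w_{ij}(\pm p^k)$ generate a group that projects injectively (\cite{Mi}, Theorem 9.11, applied to $\mathbb Z[X,X^{-1}]$). We always lift monomial matrices with entries $\pm p^k$ to this group, so that they multiply without a cocycle. The product of these lifts over all places is the lift from $H(F)$. At finite places outside $S$, the lifts of integral matrices lie in the maximal compact subgroup. At places in $S$, the lifts of $t(p)$ and $s(p)$ tend to the identity as $p\to1$.

\subsection{Exchanging Roots}
For a unipotent $F$-subgroup $C$ and a character $\psi_C$ of $C(F)\backslash C(\A)$, put
$$\theta^{C,\psi_C}(g)=\int_{C(F)\backslash C(\A)}\theta(ug)\,\psi_C(u)\,du.$$
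We omit the character when it is understood, and $\theta^U$ always means the constant term. The following is the simplest case of \cite{G-R-S}, Lemma 7.1.

\begin{lemma}\label{exchange}
Let $x$ and $y$ be root subgroups such that $C$ has codimension one in the unipotent groups $Cx$ and $Cy$. Suppose that $\psi_C$ extends to both groups, trivially on $x$ and on $y$. Suppose also that $[x(l),y(r)]\in C$ and $\psi_C([x(l),y(r)])=\psi(\pm lr)$. Then every smooth function $\theta$ on $H(F)\backslash\widetilde H(\A)$ satisfies
$$\theta^{Cy}(g)=\int_\A\theta^{Cx}(y(r)g)\,dr,$$
and the integral converges absolutely.
\end{lemma}

\begin{proof}
Expand $\theta^C$ along $x$ and use its left invariance under $y(F)$. This gives $\theta^C(g)=\sum_{\xi\in F}\theta^{Cx}(y(\xi)g)$, with absolute and locally uniform convergence. Now integrate over $y(F)\backslash y(\A)$.
\end{proof}

\section{The Theta Representations}

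\subsection{Definition and First Properties}
Regard
$$\chi_\Theta(t(a_1,\dots,a_{n-1}))=\prod_i|a_i|^{(n-i)/n}$$
as a genuine character of the center of $\widetilde T$. The theta representation $\Theta$ is the space of smooth multi-residues at $\chi_\Theta$ of the Borel Eisenstein series on $\widetilde H(\A)$. Let $\delta$ be the modulus character of $TU$ and put $\omega=\delta^{1/2}\chi_\Theta^{-1}$. The exponents of $\omega$ are $(\frac43,\frac23)$, resp.\ $(\frac74,1,\frac14)$. Two standard facts come with the construction (see \cite{K-P}, Section II.1, and \cite{B-F-G}, Section 3).
\begin{enumerate}
\item[(A)] We have $\Theta=\otimes\,\Theta_\nu$, where $\Theta_\nu$ is the image of the long intertwining operator $\operatorname{Ind}\chi_\Theta\to\operatorname{Ind}\chi_\Theta^{-1}$ between normalized principal series.
\item[(B)] The map $\theta\mapsto\theta^U$ is injective. The constant term of $\theta$ along any standard parabolic subgroup transforms on the left by $\omega$ under the $F_\infty$-points of the center of the Levi subgroup.
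\end{enumerate}
Indeed, by the Gindikin--Karpelevich formula only the long Weyl element contributes to the multi-residue of the constant term along $U$. The residues and their constant terms have no cuspidal components except along the Borel subgroup, so they are determined by their constant terms along $U$ (\cite{M-W}, I.3.4).

The next lemma is all the $p$-adic representation theory that we need.

\begin{lemma}\label{mean}
Let $p\in R$ be a prime with place $\nu$, let $t=t(p)\in\widetilde H(F_\nu)$, and let $\theta\in\Theta$ be fixed by $K_\nu$. Then the average of $ut^n\theta$ over all $u\in N_1(O_\nu)$ with $u\equiv1\pmod p$ is $\omega(t^n)\theta$.
\end{lemma}

\begin{proof}
Let $I\subset K_\nu$ consist of the matrices that are lower triangular modulo $p$. By \eqref{comm}, $t^n$ commutes with $T(O_\nu)$. So, by the Iwahori factorization, the average in question is the average of $t^n\theta$ over $I$. It suffices to show that every $I$-fixed $f\in\Theta_\nu$ is spherical, since the scalar is then found by evaluating at the identity in $\operatorname{Ind}\chi_\Theta^{-1}$.

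Realize the principal series on scalar functions equivariant under $U$ and under the centralizer of $T(O_\nu)$ in $\widetilde T$. An $I$-fixed function vanishes at $xw$ if $w$ is a Weyl element and $x\in\widetilde T$ lies outside this centralizer. It is therefore determined by its values on the Weyl group.

Let $\alpha$ be a simple root. Put $n_\alpha=2$ for the short root of $SO_7$, and $n_\alpha=n$ otherwise. Factoring the long intertwining operator gives
$$f(g)=\int_{F_\nu}f'(w_\alpha x_\alpha(y)g)\,dy,\qquad
f'(h_\alpha(p^{n_\alpha})g)=q^{-n_\alpha-1}f'(g),$$
with $f'$ in another principal series. By averaging we may take $f'$ to be $I$-fixed. Let $g$ be a Weyl element with $x_{-\alpha}(p^kO_\nu)\subset gIg^{-1}$. On the shell $|y|=q^k$ the integrand is then $f'(h_\alpha(\pm y^{-1})g)$. So the shell contributes $(1-q^{-1})q^{-k/n_\alpha}f'(g)$ if $n_\alpha\mid k$. Otherwise it contributes zero, because the Hilbert symbol gives a nontrivial character of the units.

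Now take a Weyl element $w$ with $x_\alpha(O_\nu)\subset wIw^{-1}$. Sum the shells $k\ge1$ for $g=w$, and the shells $k\ge0$ for $g=w_\alpha w$. In each case the integrand is constant on the remaining ball, and we find
$$f(w)=f'(w_\alpha w)+q^{-1}f'(w)=f(w_\alpha w).$$
Hence $f$ is constant on the Weyl group, so it is spherical.
\end{proof}

\subsection{Two Fourier Coefficients}
Define subgroups of $U$ by
\begin{align*}
N&=\{u_{12}=0\},& N'&=\{u_{23}=0\}&&\text{in }Sp_4,\\
N&=\{u_{12}=u_{34}=0\},& N'&=\{u_{23}=u_{24}=0\}&&\text{in }SO_7.
\end{align*}
Thus $N$ is the unipotent radical of the parabolic subgroup with Levi factor $M=GL_2$, resp.\ $GL_2\times SO_3$. The formula $\psi_N(u)=\psi(u_{13})$, resp.\ $\psi(u_{13}+u_{25})$, defines a character of $N$ and also of $N'$. For $\theta\in\Theta$ put
$$B(\theta)=\theta^{N,\psi_N}(e),\qquad L(\theta)=\theta^{N',\psi_N}(e).$$
Let $X=x_{12}$ and $Y=x_{23}$, resp.\ $X=x_{12}x_{34}$ and $Y=x_{24}x_{23}$. Apply Lemma~\ref{exchange} to the pair $x_{12},x_{23}$, and for $SO_7$ then to the pair $x_{34},x_{24}$. This gives, as iterated integrals,
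\begin{equation}\label{BL}
B(\theta)=\int_{Y(\A)}L(y\theta)\,dy,\qquad L(\theta)=\int_{X(\A)}B(x\theta)\,dx.
\end{equation}

The torus $s$ normalizes $N$ and $N'$ and fixes $\psi_N$. Let $\sigma\in M(F)$ have $GL_2$ part $J_2$ and, for $SO_7$, have $SO_3$ part the antidiagonal matrix with entries $1,-1,1$. It fixes $\psi_N$ on $N$ and inverts $s$. In particular $B$ is invariant under $\sigma$ and under $s(F^\times)$.

\begin{proposition}\label{torus}
The functional $B$ is invariant under $s(F_\infty^\times)$. Hence it is invariant under $\underline{s(c)}$ for every $c\in F^\times$.
\end{proposition}

\begin{proof}
Let $\nu$ be a complex place. Since $\chi_\Theta$ is strictly dominant, $\Theta_\nu$ is the Langlands quotient of $\operatorname{Ind}\chi_\Theta$. This is its spherical constituent, which depends only on the Weyl orbit of $\chi_\Theta$. That orbit contains the exponents
$$(\tfrac16,\tfrac16)+(\tfrac12,-\tfrac12),\qquad\text{resp.}\qquad(\tfrac14,\tfrac14,0)+(\tfrac12,-\tfrac12,\tfrac12),$$
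and the second summand is half the sum of the positive roots of $M$. So $\Theta_\nu$ is a constituent of the representation $\pi$ induced from the character $|\det|^{1/6}$, resp.\ $|\det|^{1/4}$, of $MN$.

Let the complex Lie algebra $\mathfrak h$ of $H$ act by holomorphic derivatives at $\nu$. Take bases $Z_i$, $Z^i$ dual under the trace form, and view $\Omega=\sum Z_i\otimes Z^i\in\operatorname{End}(V)\otimes\mathcal U(\mathfrak h)$ as a matrix of differential operators. As a representation of $MN$, the space $V$ has $n-1$ composition factors, of dimensions $2,2$, resp.\ $2,3,2$. Hence $V\otimes\pi$ has a filtration with $n-1$ quotients, each induced from an irreducible representation of $M$. The Casimir operator is scalar on each quotient, and on $V\otimes\pi$ it differs from $2\Omega$ by a scalar. So there is a monic polynomial $Q$ of degree $n-1$ such that every entry of $Q(\Omega)$ annihilates $\pi$, and therefore $\Theta$.

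Let $D$ be the $(j,1)$ entry of $Q(\Omega)$, where $j=3$, resp.\ $6$. Its principal symbol is the function $Z\mapsto(Z^{n-1})_{j1}$ on $\mathfrak h\cong\mathfrak h^*$. For the grading $\mathfrak h=\bigoplus\mathfrak h_k$ defined by the maximal parabolic subgroup $MN$, the operator $D$ is homogeneous of degree $n-2$. There is an $E\in\mathfrak h_{-1}$ such that
$$B(Z\theta)=\operatorname{tr}(EZ)\,B(\theta)\qquad\text{for all }Z\in\operatorname{Lie}N.$$
Up to nonzero scalars, $E$ moves the basis vectors along the chains $1\to3$ and $2\to4$, resp.\ $1\to3\to6$ and $2\to5\to7$.

Write $D$ in a Poincar\'e--Birkhoff--Witt basis with the factors of higher degree on the left. A monomial with a factor of degree $2$ contributes nothing to $B(D\theta)$. Any other monomial has total degree $n-2$ and at most $n-1$ factors, so it consists of $n-2$ factors of degree $1$ and at most one factor of degree $0$. Therefore
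$$0=B(D\theta)=B(Z_0\theta)+c\,B(\theta)\qquad\text{for all }\theta\in\Theta,$$
with a constant $c$ and an element $Z_0\in\mathfrak h_0$ that can be read off from the symbol. Namely $\operatorname{tr}(Z_0Z)=((E+Z)^{n-1})_{j1}$ for $Z\in\mathfrak h_0$. Following the chain from $1$ to $j$, we see that this is a nonzero multiple of $Z_{11}+Z_{33}$, resp.\ $Z_{11}+Z_{33}+Z_{66}$. Thus $Z_0$ spans the Lie algebra of $s$.

Since $\sigma$ fixes $B$ and negates $Z_0$, we also have $-B(Z_0\theta)+cB(\theta)=0$. Hence $B(Z_0\theta)=0$. The same argument applies to antiholomorphic derivatives, and $F_\infty^\times$ is connected.
\end{proof}

The next statement takes the place of the vanishing theorems in \cite{F-G}. Its proof is a form of Mautner's argument.

\begin{proposition}\label{unip}
The functional $L$ is invariant under $x_{32}(\A)$.
\end{proposition}

\begin{proof}
The elements $v$ such that $x_{32}(v)$ fixes $L$ form a closed subgroup of $\A$. It contains $F$, because $x_{32}$ normalizes $N'$ and fixes $\psi_N$. By \eqref{BL} and Proposition~\ref{torus}, $L$ is an eigenvector for $s(z)$ with $z\in F_\infty^\times$. So the subgroup is stable under multiplication by the idele $z^2$, and it contains $z^2-1$, which lies in $F_\infty$. These elements generate $F_\infty$, and $F+F_\infty$ is dense in $\A$.
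\end{proof}

The following lemma is needed only to show that the main theorems are not vacuous.

\begin{lemma}\label{nonzero}
The functional $B$ is not zero.
\end{lemma}

\begin{proof}
By \eqref{BL} it suffices to show that $L\ne0$. Let $A_1$, $A_2$, $A_{12}$ be the functionals given by integration over $U(F)\backslash U(\A)$ against $\psi(u_{12})$, $\psi(u_{23})$, $\psi(u_{12}+u_{23})$. Reorder the basis as $1,3,2,4$, resp.\ $1,3,6,4,2,5,7$, with suitable signs. This carries $N'$ into $U$ and carries $\psi_N$ to $\psi(u_{12})$, resp.\ $\psi(u_{12}+u_{23})$. So we must show that $A_1\ne0$, resp.\ $A_{12}\ne0$.

Suppose that $A_1=0$, for either group. Expanding along $x_{12}$ shows that $\theta^U$ equals the constant term along $\{u\in U:u_{12}=0\}$. It is therefore left invariant under the first simple reflection. This contradicts (B), since the first two exponents of $\omega$ differ.

Now let $H=SO_7$ and suppose that $A_{12}=0$. Take the constant term along the parabolic subgroup with Levi factor $GL_3$. Let $A$ and $A'$ be its integrals against $\psi(u_{12})$ over the groups $x_{12}x_{13}$ and $x_{12}x_{32}$. Expand $A$ along $x_{23}$ and $A'$ along $x_{31}$. The nonconstant terms are translates of $A_{12}$, so they vanish. Hence $A=A_1$, and $A'$ is the translate of $A_2$ corresponding to the ordering $3,1,2$. For $z=t(1,1,c)$ with $c\in F_\infty^\times$, property (B) now gives
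$$A(z\theta)=|c|^{1/4}A(\theta),\qquad A'(z\theta)=|c|^{7/4}A'(\theta).$$
But $A(\theta)=\int_\A A'(x_{13}(r)\theta)\,dr$ by Lemma~\ref{exchange}, so also $A(z\theta)=|c|^{3/4}A(\theta)$. This contradicts $A_1\ne0$.
\end{proof}

\section{The Descent Integrals and Their Whittaker Coefficients}

For $\theta\in\Theta$, the descents of \cite{F-G} are the functions
$$f(g)=\int_{N_1(F)\backslash N_1(\A)}\widetilde\theta^\psi_\phi(ug)\,\theta(ug)\,du,\qquad\text{resp.}\qquad
f(g)=\int_{N_1(F)\backslash N_1(\A)}\theta(ug)\,\psi(u_{14})\,du.$$
In the first case $g$ lies in the six-fold cover of the $SL_2$ acting on the basis vectors $2,3$. Here $N_1$ is a Heisenberg group, and $\widetilde\theta^\psi_\phi$ is the theta series attached to a factorizable Schwartz function $\phi$ in the Weil representation $\rho_\psi$. In the second case $g$ lies in the cover of the $SO_4$ acting on the basis vectors $2,3,5,6$. We call $(\theta,\phi)$, resp.\ $\theta$, the \emph{data}.

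The Whittaker coefficient $W(g)$ is the integral of $f(vg)$ over the upper unipotent matrices $v$ of $SL_2$, resp.\ $SO_4$, against $\psi(-\frac14v_{23})$, resp.\ $\psi(v_{23}-\frac12v_{25})$. Define a character of $N$ by
$$\psi_0(u)=\psi(u_{14}-\tfrac14u_{23}),\qquad\text{resp.}\qquad\psi_0(u)=\psi(u_{14}+u_{23}-\tfrac12u_{25}).$$
Then, with $\phi_g=\rho_\psi(g)\phi$, resp.\ $\phi_g=1$,
\begin{equation}\label{unfold}
W(g)=\int_\A\phi_g(l)\,\theta^{N,\psi_0}(x_{12}(l)g)\,dl.
\end{equation}
For $Sp_4$, this follows by unfolding $\widetilde\theta_\phi^\psi(ug)=\sum_{\xi\in F}\rho_\psi(x_{12}(\xi)ug)\phi(0)$, since evaluation at $0$ transforms under $N$ by $\psi(u_{14})$. For $SO_7$, it is Lemma~\ref{exchange} for the pair $x_{24},x_{12}$.

The characters $\psi_0$ and $\psi_N$ are conjugate. Let $\eta=\left(\begin{smallmatrix}1&-1\\1&1\end{smallmatrix}\right)\eta_0\in M(F)$, where
$$\eta_0=\begin{pmatrix}1&\\&\frac12\end{pmatrix},\qquad\text{resp.}\qquad
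\eta_0=\big(\tfrac1{\sqrt2}I_2,\ k^{-1}\big),\quad
k=\frac1{2\sqrt2}\begin{pmatrix}-2&2\sqrt2&2\\2&0&2\\1&\sqrt2&-1\end{pmatrix}.$$
(Note that $\sqrt2\in F$ when $n'=8$.) Multiplying out gives $\psi_N(\eta u\eta^{-1})=\psi_0(u)$, so that $\theta^{N,\psi_0}(g)=B(\eta g\theta)$.

\begin{lemma}\label{reduce}
\begin{enumerate}
\item[(i)] There are factorizable data with $W(e)\ne0$.
\item[(ii)] Suppose that the data are unramified at the finite places outside $S$. There is a $\theta'\in\Theta$, unramified at the same places, such that for large $\mathfrak f$ and all $a\in R$,
$$W\big(\underline{t'(a)}\big)=\|a\|^{n/2-1}\int_{F_\infty}\phi_\infty(l)\,
B\big(\underline{x_{12}(1)t(a)}\;\eta_\infty x_{12}(l)\theta'\big)\,dl.$$
Here $\phi_\infty=1$ for $SO_7$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) By Lemma~\ref{nonzero}, $\theta^{N,\psi_0}(e)\neq0$ for some $\theta$. For $Sp_4$, take $\phi$ concentrated near $0$ in \eqref{unfold}. For $SO_7$, Lemma~\ref{exchange} applied in the other direction writes $\theta^{N,\psi_0}(e)$ as an integral of the values $W(e)$ for translates of $\theta$. By linearity and continuity the data may be taken factorizable.

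(ii) Move $\underline{t'(a)}$ to the left in \eqref{unfold} and rescale $l$. In the Weil representation this element sends $\phi(l)$ to $\gamma(\underline a)\|a\|^{-1/2}\phi(\underline al)$, and $\gamma(\underline a)=1$. So in both cases
$$W\big(\underline{t'(a)}\big)=\|a\|^{n/2-1}\int_\A\phi(l)\,\theta^{N,\psi_0}\big(\underline{t'(a)}\,x_{12}(l)\big)\,dl,$$
with $\phi=1$ for $SO_7$. In that case, translating $\theta$ by $x_{24}(u)$ multiplies the integrand by $\psi(-lu)$. We may therefore replace the finite part of $\phi$ by the characteristic function of a compact open subgroup, independent of $a$ and equal to $O_\nu$ outside $S$. In both cases, then, integration over the finite adeles replaces $\theta$ by a vector $\theta_1$ that is independent of $a$ and unramified outside $S$.

Since $\eta_0$ commutes with $t'(a)$, the identity
$$\begin{pmatrix}1&-1\\1&1\end{pmatrix}\begin{pmatrix}1&0\\0&a\end{pmatrix}
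=\begin{pmatrix}a&1\\0&1\end{pmatrix}\begin{pmatrix}1&0\\-a/2&1\end{pmatrix}\begin{pmatrix}0&-2\\1&0\end{pmatrix}$$
gives $\eta\,t'(a)=x_{12}(1)\,t(a)\,x_{21}(\frac{1-a}2)\,\eta_1$ in $H(F)$. Here $\eta_1$ is independent of $a$ and integral away from $2$. Put $\theta'=\underline{\eta_1}\theta_1$. For large $\mathfrak f$, the finite part of $x_{21}(\frac{1-a}2)$ fixes $\theta'$.
\end{proof}

\section{The Local Computation}

Fix a prime $p\in R$ with place $\nu$. In this section group elements lie in $\widetilde H(F_\nu)$. Put $t=t(p)$ and $s=s(p)=t\,h(p)^{-1}$. The character $\chi(\epsilon)=\langle\epsilon,p\rangle$ of $O_\nu^\times$ has order exactly $n$.

Write $[g]$ for the functional $\theta\mapsto B(g\theta)$ on the $K_\nu$-fixed vectors of $\Theta$. Suppose that $x$ lies over $\sigma$, or over $s(c)$ with $c\in F^\times$. Complete $x$ to the corresponding rational element $xx'$, where $x'$ is trivial at $\nu$. Then $B(xg\theta)=B(g\,x'^{-1}\theta)$, so the rule $x[g]=[xg]$ defines an invertible linear operator on the span of the $[g]$. Put
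$$b_m=q^{mn/2}\,[x_{12}(1)t^m],\qquad a_m=q^{mn/2}\int_{O_\nu}[x_{12}(l)t^m]\,dl.$$
We want to compute $b_m$. The first identity below is the counterpart of \cite{F-G}, Propositions 5 and 6.

\begin{lemma}\label{twoterm}
We have
$$b_m=a_m+G(p)\,s\,a_{m-1}\quad(m\ge0),\qquad a_{-1}=0,\qquad a_{m+n}=q^{n/2-1}a_m\quad(m\ge-1).$$
\end{lemma}

\begin{proof}
We use the first formula of \eqref{BL}. The identities \eqref{r} and \eqref{u} below show that its integrand has compact support at $\nu$, uniformly in the other variables. The integration at $\nu$ is thus a finite sum, and may be done first. Translation at the other places preserves $K_\nu$-fixed vectors. So it suffices to prove the three identities with $B$ replaced by $\theta\mapsto\int_{Y(F_\nu)}L(y\theta)\,dy$, and we make this replacement.

Put $L_0=L$, resp.\ $L_0(\theta)=\int_{F_\nu}L(x_{24}(u)\theta)\,du$. For $y\in Y$ and any $\varphi\in\Theta$, conjugating $x_{12}(l)$ to the left gives
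\begin{equation}\label{r}
L(y\,x_{12}(l)\varphi)=\psi(l\,y_{23})\,L(y\varphi).
\end{equation}
Since $t$ commutes with $Y$, it follows that
\begin{equation}\label{fourier}
B(x_{12}(l)t^m\theta)=\int_{F_\nu}\psi(lr)\,L_0(t^mx_{23}(r)\theta)\,dr.
\end{equation}
We claim that for $K_\nu$-fixed $\theta$,
\begin{equation}\label{shell}
L_0(t^mx_{23}(r)\theta)=
\begin{cases}
L(t^m\theta)&\text{if }r\in O_\nu,\\
q^{k(n-3)/2}\chi(\epsilon)^k\,L(s^kt^{m-k}\theta)&\text{if }r=\epsilon p^{-k},\ |\epsilon|=1,\ k\ge1.
\end{cases}
\end{equation}
Put $\varphi=s^kt^{m-k}\theta$, with $k=0$ in the first case. In the second case \eqref{stein} gives
$$t^mx_{23}(r)\theta=(\epsilon,p)_n^k\,x_{32}(r^{-1})\varphi.$$
For $Sp_4$, the claim now follows from Proposition~\ref{unip}.

For $SO_7$ we have $x_{24}(u)x_{32}(v)=x_{32}(v)x_{34}(-uv)x_{25}(u^2v/2)x_{24}(u)$. So Proposition~\ref{unip} gives
\begin{equation}\label{u}
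L(x_{24}(u)x_{32}(v)\varphi)=\psi(-u^2v/2)\,L(x_{24}(u)\varphi).
\end{equation}
As $\varphi$ is fixed by $x_{32}(p^{2k}O_\nu)$, both sides vanish unless $u\in p^{-k}O_\nu$, and for such $u$ the element $x_{24}(u)$ fixes $\varphi$. This proves the first case. In the second, since $-2$ is a square in $F$, \eqref{quad} gives
$$L_0(x_{32}(r^{-1})\varphi)=L(\varphi)\int_{p^{-k}O_\nu}\psi\Big(-\frac{u^2}{2r}\Big)\,du=q^{k/2}(\epsilon,p)_2^k\,L(\varphi).$$
Since $(\epsilon,p)_4(\epsilon,p)_2=\chi(\epsilon)$, this proves \eqref{shell}.

Averaging \eqref{fourier} over $l\in O_\nu$ restricts $r$ to $O_\nu$, so $a_m(\theta)=q^{mn/2}L(t^m\theta)$. Moving $s$ to the left across $Y$ produces a Jacobian $q^{n-1}$, and the functional $\varphi\mapsto L(s\varphi)$ has the same equivariance as $L$. So the same computation gives
$$(s\,a_{m-1})(\theta)=q^{mn/2}\,q^{n/2-1}L(st^{m-1}\theta).$$
Now take $l=1$ in \eqref{fourier}. The integral of $\psi(r)\chi(\epsilon)^k$ over $|r|=q^k$ is $q^{1/2}G(p)$ for $k=1$ and zero for $k\ge2$. This proves the first identity.

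The vector $t^{-1}\theta$ is fixed by $x_{13}(p^{-1}O_\nu)$, on which $\psi_N$ is nontrivial. Hence $a_{-1}=0$. Finally, let $m\ge-1$ and let $u$ be as in Lemma~\ref{mean}. Then $t^mut^{-m}$ lies in $N'$ and in the kernel of $\psi_N$, so that lemma gives $L(t^{m+n}\theta)=\omega(t^n)L(t^m\theta)$. Here $\omega(t^n)=q^{-4}$, resp.\ $q^{-7}$, and so $q^{n^2/2}\omega(t^n)=q^{n/2-1}$.
\end{proof}

The reflection $\sigma$ now determines all the $a_m$.

\begin{proposition}\label{local}
For $m\ge0$,
$$b_m=\sum G(p)^{e+e'}\,q^{j(n/2-1)}\,[s^{e-e'}],$$
where the sum is over $e,e'\in\{0,1\}$ and $j\ge0$ with $e+e'+nj=m$.
\end{proposition}

\begin{proof}
By Lemma~\ref{twoterm}, $b_{m+n}=q^{n/2-1}b_m$, so we may assume that $m<n$. The same lemma gives $a_{n-1}=0$, and clearly $b_0=a_0=[1]$.

Let $\sigma'$ be obtained from $\sigma$ by changing its $GL_2$ part to $\operatorname{diag}(-1,1)$. In $K_\nu$ we have $\sigma x_{12}(1)=x_{12}(1)\sigma'x_{21}(1)$. Hence $\sigma x_{12}(1)t^m=x_{12}(1)t^m\cdot\sigma'x_{21}(p^m)$, and so
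$$\sigma b_m=b_m.$$

Choose $c\in F^\times$, a unit at $\nu$, such that $\zeta=\chi(c)$ has order $n$. Say that a functional has \emph{weight} $i\in\mathbb Z/n$ if $s(c)\in K_\nu$ multiplies it by $\zeta^i$. By \eqref{comm}, $a_m$ has weight $m$. Also $s$ raises weights by the rank $n-1$, that is, it lowers them by $1$. The reflection $\sigma$ negates weights.

The two terms of $b_1=a_1+G(p)[s]$ have the distinct weights $1$ and $-1$. Since $\sigma$ fixes their sum, it interchanges them. Thus
$$a_1=G(p)\,\sigma[s]=G(p)[s^{-1}],\qquad b_1=G(p)\big([s]+[s^{-1}]\big).$$
If $n=4$, then $b_3=G(p)\,s\,a_2$ has weight $1$ and is fixed by $\sigma$, so $b_3=0$ and $a_2=0$. If $n=3$, we already know that $a_2=0$. In both cases $b_2=G(p)\,s\,a_1=G(p)^2[1]$.
\end{proof}

\section{Descent Integrals and the CFH and Patterson Relations}

We can now evaluate the Whittaker coefficients of both descents.

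\begin{theorem}\label{main}
Suppose that the data are unramified at the finite places outside $S$, and that $\mathfrak f$ is large in terms of the data. Then for all $a\in R$ and all $g_\infty$ in $SL_2(F_\infty)$, resp.\ $SO_4(F_\infty)$,
$$W\big(g_\infty\,\underline{t'(a)}\big)=\|a\|^{-1}\,\tau(a)\,W(g_\infty).$$
Moreover $W(e)\ne0$ for some factorizable data.
\end{theorem}

\begin{proof}
The last assertion is Lemma~\ref{reduce}(i). Our conditions on $\mathfrak f$ involve only finite places, so we may absorb $g_\infty$ into the data. Let $\varphi$ be any archimedean translate of the vector $\theta'$ of Lemma~\ref{reduce}(ii), and put $\varphi'=\underline{x_{12}(1)}\varphi$. By that lemma it suffices to prove that
\begin{equation}\label{goal}
\|a\|^{n/2}\,B\big(\underline{x_{12}(1)t(a)}\,\varphi\big)=\tau(a)\,B(\varphi').
\end{equation}
Take $\mathfrak f$ so large that, for every prime $p\in R$, the components of $t(p)$ and $s(p)$ at the places of $S$ fix $\varphi$ and $\varphi'$. The same is then true at every finite place other than that of $p$.

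Write $a=\prod p_i^{m_i}$. Let $t_i$ and $s_i$ be the components of $t(p_i)$ and $s(p_i)$ at the place $\nu_i$ of $p_i$, and put $c_{ij}=\langle p_i,p_j\rangle_{\nu_j}$. Moving all other components to the right by means of \eqref{comm}, we get
$$\underline{t(a)}\,\varphi=\prod_{i<j}c_{ij}^{m_im_j}\prod_it_i^{m_i}\,\varphi,\qquad
\underline{s\big(\textstyle\prod p_i^{k_i}\big)}\,\varphi'=\prod_{i<j}c_{ij}^{(n-1)k_ik_j}\prod_is_i^{k_i}\,\varphi'$$
for any integers $k_i$. Since $c_{ij}^n=1$, the second identity and Proposition~\ref{torus} give
$$B\Big(\prod_is_i^{k_i}\,\varphi'\Big)=\prod_{i<j}c_{ij}^{k_ik_j}\,B(\varphi').$$

Insert the first identity into the left side of \eqref{goal}, and apply Proposition~\ref{local} at each $\nu_i$ in turn. The result is a sum over the factorizations $a=dd'b^n$, where $d=\prod p_i^{e_i}$ and $d'=\prod p_i^{e_i'}$ are square-free. The corresponding term is $B(\varphi')$ times
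$$\|b\|^{n/2-1}\prod_iG(p_i)^{e_i+e_i'}\prod_{i<j}c_{ij}^{(e_i+e_i')(e_j+e_j')+(e_i-e_i')(e_j-e_j')}.$$
The last exponent equals $2e_ie_j+2e_i'e_j'$, and $c_{ij}^2=(p_i/p_j)_n^2$. By \eqref{twist} this expression is $\|b\|^{n/2-1}G(d)G(d')$, which proves \eqref{goal}.
\end{proof}

In \cite{F-G}, the function $W$ is written as the product of an archimedean part and a finite part. The finite part is scaled to be $1$ at the identity, and is then multiplied by the inverse square root of the modulus character of the Borel subgroup of $SL_2$, resp.\ $SO_4$. At $\underline{t'(a)}$ this factor is $\|a\|$. Theorem~\ref{main} therefore says that the normalized coefficients defined there are
$$\tau_{\sigma^{(6)}_{SL_2},\mathrm{fin}}\big(\operatorname{diag}(\underline a,\underline a^{-1})\big)=\tau(a),\qquad\text{resp.}\qquad
\tau_{\sigma^{(4)}_{SO_4},\mathrm{fin}}\big(\operatorname{diag}(\underline a,1,1,\underline a^{-1})\big)=\tau(a).$$
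It remains to put \eqref{tau} into the form stated in \cite{F-G}.

\begin{theorem}[\cite{F-G}, Theorem 1]\label{cfh}
The normalized Whittaker coefficients of the descent from $Sp_4$ have the following properties.
\begin{enumerate}
\item If $m_1,m_2\in R$, then $\tau(m_1m_2^3)=\|m_2\|^{1/2}\,\tau(m_1)$.
\item If $m_1,m_2\in R$ are square-free and coprime, then
$$\tau(m_1m_2^2)=\gamma(\underline{m_1})\,G_1^{(3)}(1,m_1)\,G_1^{(3)}(1,m_2)^2\Big(\frac{m_2}{m_1}\Big)_3^2\sum_{m_1=d_1d_2}\Big(\frac{d_2}{d_1}\Big)_3.$$
\end{enumerate}
\end{theorem}

\begin{theorem}[\cite{F-G}, Theorem 2]\label{patterson}
The normalized Whittaker coefficients of the descent from $SO_7$ have the following properties.
\begin{enumerate}
\item If $a,b\in R$, then $\tau(ab^4)=\|b\|\,\tau(a)$.
\item If $a\in R$ is square-free, then
$$\tau(a)=G_3^{(4)}(1,a)\sum_{a=d_1d_2}\Big(\frac{d_1}{d_2}\Big)_2.$$
\end{enumerate}
\end{theorem}

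\begin{proof}[Proof of Theorems~\ref{cfh} and \ref{patterson}]
In \eqref{tau} the product $dd'$ is cube-free, so $b^n$ is the largest $n$-th power dividing $a$. This gives the first part of each theorem. Now let $a=m_1m_2^2$ with $m_1,m_2$ square-free and coprime. Then $b=1$, $d=d_1m_2$ and $d'=d_2m_2$, where $d_1d_2=m_1$. By \eqref{twist},
$$G(d_1m_2)\,G(d_2m_2)=G(m_1)\,G(m_2)^2\Big(\frac{m_2}{m_1}\Big)_n^2\Big(\frac{d_2}{d_1}\Big)_n^{-2}.$$
For $n=3$ the last factor is $(d_2/d_1)_3$, and $\gamma(\underline{m_1})=1$. For $n=4$ it is $(d_1/d_2)_2$, and we take $m_2=1$.
\end{proof}

{\bf Remarks.} {\bf 1.} The factor $2$ in $\tau(p)=2G(p)$ counts the two terms $[s]$ and $[s^{-1}]$. The reflection shows that they have the same coefficient, and the differential equation shows that they have the same value.

{\bf 2.} Section 3.1 of \cite{F-G} describes the principal series of $Sp_4(\mathbb C)$ at $\chi_\Theta$ as irreducible. It is in fact reducible, since $\chi_\Theta(t(z,z))=z\bar z$. Our proof uses the description of $\Theta_\nu$ as the image of the intertwining operator, which is also given there, and it depends on this image being small.

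\end{document}
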